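\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\BQH}{BQH}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\gm}{\mathfrak m}
\newcommand{\M}{\overline{M}}

\begin{document}

\title[Semisimple quantum cohomology of hyperplane sections]
{Semisimple quantum cohomology of hyperplane sections: a short proof}
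\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perrin proved that $\IG(2,2n)$ and $F_4/P_4$ have semisimple big quantum
cohomology although their small quantum cohomology is not semisimple. We
deduce this, by one argument for all cases, from the small quantum cohomology
of the varieties $\Gr(2,2n)$ and $E_6/P_6$ of which they are hyperplane
sections. The proof needs no curve counting, Schubert calculus or mirror
symmetry. We also prove Perrin's semisimplicity criterion in a few lines.
\end{abstract}

\maketitle

\section*{Introduction}

Dubrovin's conjecture \cite{dubrovin} predicts that the big quantum cohomology
$\BQH(Z)$ of a Fano variety $Z$ is generically semisimple exactly when $D^b(Z)$
has a full exceptional collection. Semisimplicity of the small quantum
cohomology $\QH(Z)$ is sufficient for that of $\BQH(Z)$, but it fails for many
homogeneous spaces \cite{cmp3,adjoint}. In \cite{perrin}, Perrin gave a
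criterion for $\QH(Z)$ to be semisimple, and examples where only $\BQH(Z)$ is.
This paper gives short proofs of both results.

The criterion is \cite[Theorem 1]{perrin}. Let $Z$ have Picard rank $1$, with
ample generator $h$ and index $r$. Let $A$ be its real small quantum cohomology
at $q=1$, and let $A_0$ be the span of the classes whose cohomological degree is
divisible by $2r$. For $a,b\in A_0$, let $Q_Z(a,b)$ be the component of their
product in $H^0(Z,\R)=\R$. We obtain the criterion with an explicit exponent
(see Theorem \ref{thm-rad}).

\begin{thmi}\label{main1}
If $Q_Z$ is positive definite, then $h^{r-1}$ annihilates the radical of $A$.
If moreover $h$ is invertible, then $A$ is semisimple.
\end{thmi}

Our main concern is the harder statement \cite[Theorem 4]{perrin} (see Theorem
\ref{thm-big}). The bound $n\ge3$ is implicit there, since $\IG(2,4)$ is a
quadric.

\begin{thmi}\label{main2}
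For $Y=\IG(2,2n)$ with $n\geq3$ and for $Y=F_4/P_4$, the algebra $\BQH(Y)$ is
generically semisimple, while $\QH(Y)$ is not semisimple.
\end{thmi}

Several proofs are known. The original one computes with Schubert classes in
three separate cases. Galkin, Mellit and Smirnov \cite{GMS} treated $\IG(2,6)$
independently. Cruz Morales, Mellit, Perrin and Smirnov \cite{MPS,CMMPS} showed
that $\BQH(\IG(2,2n))$ is a regular ring, by counting lines to find certain
$4$-point invariants. Perrin and Smirnov \cite{PS} extended this to coadjoint
varieties, with computer calculations in the exceptional types. More general
theorems rest on deeper tools. Iritani and Koto \cite[Proposition 5.10]{IK}
obtain all symplectic flag varieties from their decomposition theorem for
projective bundles. Li, Liu, Yu and Zhang \cite{LLYZ} obtain every $G/P$ from a
mirror theorem for big quantum $D$-modules.

We keep the last step of \cite{MPS,CMMPS,PS}: regularity follows once one
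relation $R=0$ of $\QH(Y)$ is known to deform at first order. What is new is the
reason why it deforms. The variety $Y$ is a hyperplane section of $X=\Gr(2,2n)$
or $X=E_6/P_6$, whose cohomology has two generators $h,y$ and satisfies $hR=0$.
Deform both quantum products in the direction $y$, with parameter $t$. Then $R$
on $Y$ and $hR$ on $X$ receive the same first order correction. Now
$\Spec\QH(X)$ has a reduced point where $h=0$, $R\neq0$ and $y$ is a root of
$\pm q$. At this point the divisor axiom gives
\[
\frac{\partial h}{\partial t}=q\,\frac{\partial y}{\partial q}\neq0 .
\]
Hence $hR$ deforms, and so does $R$. Apart from standard facts, the only input
is the shape of the known presentation of $\QH(X)$.

Both varieties $Y$ have full exceptional collections \cite{kuz,BKS}, so Theorem
\ref{main2} agrees with Dubrovin's conjecture. Our two proofs are independent
of each other. The lists of examples in \cite[Theorems 2 and 3]{perrin} are
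neither used nor reproved.

\section{Big quantum cohomology}\label{sec-bqh}

This section collects the standard facts we need; see \cite{FP}. Here $Z$ is a
smooth complex Fano variety of Picard rank $1$ and index $c_1(Z)$, without odd
cohomology. Put $\HH(Z)=H^*(Z,\C)$ and let $(\ ,\ )$ be the Poincar\'e pairing.
Classes in $H^{2k}(Z,\C)$ have degree $k$, and $I_d$ denotes the genus $0$
Gromov--Witten invariants of degree $d$.

\subsection{Deformation along one class}

Let $K$ be an algebraic closure of $\C(q)$ and let $y$ be a class of degree
$e\ge2$. The formula
\[
(a\star b,c)=\sum_{d,k\geq0}
I_d(a,b,c,\underbrace{y,\dots,y}_{k})\,q^d\,\frac{t^k}{k!}
\]
makes $\HH(Z)\otimes K[[t]]$ a commutative associative algebra $\BQH_y(Z)$,
whose multiplication operators are self-adjoint. Its quotient by $t$ is
$\QH(Z)$, with product $\star_0$. The products are homogeneous for
$\deg q=c_1(Z)$ and $\deg t=1-e$. In particular, semisimplicity of $\QH(Z)$ over
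$K$ is equivalent to semisimplicity at $q=1$.

Generic semisimplicity of $\BQH(Z)$ means that the discriminant of its trace
form is nonzero. This discriminant specialises to that of $\BQH_y(Z)$. So
\emph{if $\BQH_y(Z)$ is reduced, then $\BQH(Z)$ is generically semisimple}.

\subsection{First order terms}

We write $\equiv$ for congruence modulo $t^2$. For a homogeneous polynomial $F$
in $h$ and $y$, denote by $F$, $F^{\star_0}$ and $F^\star$ its values for the
cup product, for $\star_0$ and for $\star$. All quantum corrections are
divisible by $q$, so homogeneity gives
\begin{equation}\label{eq-low}
F^{\star_0}=F\ \text{ if }\deg F<\deg q,\qquad
F^\star\equiv F\ \text{ if }\deg F<\deg(qt).
\end{equation}
Likewise $F^\star\equiv F+cqt$ for some $c\in\C$ if $\deg F=\deg(qt)$.

Extend the derivation $\partial=q\,d/dq$ to $K$, and apply it to vectors and
matrices entrywise in a basis of $\HH(Z)$. Let $E_a$ be the operator
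$a\star_0-$. The divisor axiom $I_d(h,a,b,y)=d\,I_d(a,b,y)$ says that
\begin{equation}\label{eq-div}
h\star a\equiv h\star_0a+t\,(\partial E_y)(a)\qquad\text{for }a\in\QH(Z).
\end{equation}

\subsection{Presentations}\label{sub-pres}

Suppose that $\HH(Z)=\C[h,y]/(F_1,F_2)$ with $F_i$ homogeneous. If
$\widetilde F_i\in\C[h,y,q]$ are homogeneous relations for $\star_0$ which reduce
to $F_i$ at $q=0$, then $\QH(Z)=K[h,y]/(\widetilde F_1,\widetilde F_2)$. This
form of Nakayama's lemma is due to Siebert and Tian \cite{ST}; see also
\cite[\S10]{FP}.

\section{Localisation of the radical}

In this section only, coefficients are real, degrees are cohomological and odd
classes are allowed. Thus $A$ is supercommutative and graded by $\Z/2r\Z$, with
$h\in A_2$. We write its product by juxtaposition. The following statement
contains Theorem \ref{main1} and its refinement \cite[Theorem 2.3.1]{perrin}.

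\begin{thm}\label{thm-rad}
Let $Z$ be Fano of Picard rank $1$ and index $r$, with $Q_Z$ positive definite.

1. We have $h^{r-1}\Rad(A)=0$.

2. If $h$ is invertible, then $A$ is semisimple.

3. If $1\in\Ker E_h+\im E_h$, then $A=\Ker E_h\oplus\im E_h$, the radical lies
in $\Ker E_h$, and the subalgebra $\R[h]$ is semisimple.
\end{thm}

\begin{proof}
1. If $a\in A_0$ and $a^2=0$, then $Q_Z(a,a)=0$ and $a=0$. Hence
$\Rad(A)\cap A_0=0$. The radical is graded, because its complexification is
stable under the automorphism acting on $A_k$ by $\exp(i\pi k/r)$. Let
$a\in\Rad(A)$ be homogeneous. If $a$ is even, then $h^ka\in\Rad(A)\cap A_0$ for
some $0\le k<r$, so $h^{r-1}a=0$. If $a$ is odd, the even case gives
$(h^{r-1}a,b)=(h^{r-1}ab,1)=0$ for all odd $b$, so again $h^{r-1}a=0$.

2. This follows from 1.

3. The hypothesis gives $h\in h^2A$, so $E_h$ and $E_h^2$ have the same image.
Therefore $A=\Ker E_h\oplus\im E_h$, and $\Rad(A)\subset\Ker E_h$ by 1. For the
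last claim we may assume $\Ker E_h\ne0$. A nilpotent element $P(h)$ acts on this
kernel by $P(0)$, so $P(0)=0$. Then $P(h)\in\Ker E_h\cap\im E_h=0$.
\end{proof}

\section{Hyperplane sections of cominuscule spaces}

From now on $X$ is $\Gr(2,2n)$ with $n\ge3$ or $E_6/P_6$, in its minimal
embedding. A general hyperplane section $Y$ is $\IG(2,2n)$ or $F_4/P_4$
respectively (see \cite{LM}), and $c_1(Y)=c_1(X)-1$. A class on $X$ and its
restriction to $Y$ are denoted by the same letter.

\subsection{The ambient varieties}

We start from the known presentations
\begin{equation}\label{eq-X}
\HH(X)=\C[h,y]/(hR,\,S),\qquad \QH(X)=K[h,y]/(hR,\,S-q),
\end{equation}
where $\deg y=e$, and $R$ and $S$ are forms of degrees $m$ and $m+1$ in $h^e$
and $y$.

For $\Gr(2,2n)$, see \cite{ST}, we have $(e,m)=(2,n-1)$. Writing $h=x_1+x_2$ and
$y=x_1x_2$, the relations are
\[
hR=\frac{x_1^{2n}-x_2^{2n}}{x_1-x_2},\qquad
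S=-\frac{x_1^{2n+1}-x_2^{2n+1}}{x_1-x_2}.
\]
For $E_6/P_6$, see \cite[Theorem 5.1]{cmp1}, we have $(e,m)=(4,2)$ and
\[
R=3y^2-6h^4y+2h^8,\qquad S=y^3-12h^8y+5h^{12}.
\]
We only use the following features. We have $e,m\ge2$, $\dim X=2me$ and
$c_1(X)=(m+1)e$. Next, $S(0,y)=\pm y^{m+1}$. Finally $hR$ has no repeated
factor, so that
\begin{equation}\label{eq-R}
R=\rho\prod_{i=1}^m(y-\alpha_ih^e)\quad\text{with $\rho\neq0$ and distinct
$\alpha_i\in\C$.}
\end{equation}

\subsection{Lines in $X$ and in $Y$}

The idea of comparing the invariants of $Y$ with those of $X$ comes from
\cite[\S4.1]{perrin}; see also \cite[\S4]{PS}. We do this with the usual Euler
class argument for hypersurfaces \cite{kont}.

\begin{lemma}\label{lem-lines}
Let $a_1,\dots,a_k\in\HH(X)$ be homogeneous classes, with $k\ge2$ and
$\deg a_1+\deg a_k>\dim X$. Then
\[
I_1(a_1,\dots,a_k)_Y=I_1(ha_1,a_2,\dots,a_{k-1},ha_k)_X .
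\]
\end{lemma}

\begin{proof}
Let $\cE$ be the rank $2$ bundle on $M=\M_{0,k}(X,1)$ whose fibre at a map with
image the line $L$ is $H^0(L,\cO(1))$. The equation of $Y$ defines a section of
$\cE$ with zero scheme $\M_{0,k}(Y,1)$. As $X$ and $Y$ are homogeneous, both
moduli spaces are smooth of the expected dimension \cite{FP}. So the zero scheme
has codimension $2$ and class $c_2(\cE)$.

On the open set $U=\{\ev_1\ne\ev_k\}$, evaluation at the two points identifies
$\cE$ with $\ev_1^*\cO(1)\oplus\ev_k^*\cO(1)$. Hence
$c_2(\cE)-\ev_1^*h\cup\ev_k^*h$ restricts to zero on $U$. Taking general
translates, we can represent $a_1$ and $a_k$ by cycles with disjoint supports.
Then $(\ev_1^*a_1\cup\ev_k^*a_k)\cap[M]$ is supported on a compact subset of
$U$. We may therefore replace $c_2(\cE)$ by $\ev_1^*h\cup\ev_k^*h$ in
\[
I_1(a_1,\dots,a_k)_Y=\int_Mc_2(\cE)\cup\ev_1^*a_1\cup\dots\cup\ev_k^*a_k.
\qedhere
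\]
\end{proof}

\subsection{Small quantum cohomology}

Presentations of $\QH(Y)$ were found in \cite{BKT,adjoint}. The lemma gives one
directly.

\begin{prop}\label{prop-small}
We have $\QH(Y)=K[h,y]/(R,\,S-qh)$.
\end{prop}

\begin{proof}
The variety $Y$ has odd dimension and no odd cohomology, so $\HH(X)\to\HH(Y)$ is
onto by the weak and hard Lefschetz theorems. By Poincar\'e duality its kernel is
the annihilator of $h$. Since $h$ does not divide $S$, we get
$\HH(Y)=\C[h,y]/(R,S)$.

We have $\deg R<c_1(Y)$ and $\deg S=c_1(Y)+1$. So on $Y$ we have
$R^{\star_0}=0$ and $S^{\star_0}=\lambda qh$ with $\lambda\in\C$. Put $b_1=h^e$
and $b_2=y$, write $S=a_1b_1+a_2b_2$ with $\deg a_i=me>2$, and let
$z=h^{\dim X-2}\in\HH(X)$. By \eqref{eq-low}, Lemma \ref{lem-lines} and
\eqref{eq-X},
\begin{align*}
(S^{\star_0},z)_Y&=q\sum_iI_1(a_i,b_i,z)_Y=q\sum_iI_1(ha_i,b_i,hz)_X\\
&=((hS)^{\star_0},hz)_X=(qh,hz)_X=(qh,z)_Y.
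\end{align*}
The last term is nonzero, so $\lambda=1$. We conclude by Subsection
\ref{sub-pres}.
\end{proof}

\section{Semisimplicity of the big quantum cohomology}

We now show that the relation $R=0$ deforms at first order, and deduce Theorem
\ref{main2}.

\subsection{Deformation of the first relation}

On $X$ we have $\deg(qt)=me+1=\deg(hR)$, and on $Y$ we have
$\deg(qt)=me=\deg R$. So there are constants $c_X,c_Y\in\C$ with
\[
(hR)^\star\equiv c_X\,qt\ \text{ in }\BQH_y(X),\qquad
R^\star\equiv c_Y\,qt\ \text{ in }\BQH_y(Y).
\]

\begin{prop}\label{prop-def}
We have $c_Y=c_X\neq0$.
\end{prop}

\begin{proof}
With $b_1,b_2$ as before, write $R=a_1b_1+a_2b_2$ with $\deg a_i=(m-1)e>1$, and
let $z=h^{\dim X-1}\in\HH(X)$. By \eqref{eq-low} and Lemma \ref{lem-lines},
\[
c_Y\,(1,z)_Y=\sum_iI_1(a_i,b_i,y,z)_Y=\sum_iI_1(ha_i,b_i,y,hz)_X=c_X\,(1,hz)_X .
\]
Both pairings equal the degree of $X$, so $c_Y=c_X$.

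We now work on $X$. Choose $\eta\in K$ with $S(0,\eta)=q$. Then
$\eta^{m+1}=\pm q$, so $\partial\eta=\eta/(m+1)\neq0$. Since $R(0,\eta)\ne0$ and
$\eta$ is a simple root of $S(0,y)-q$, the point $(h,y)=(0,\eta)$ of
$\Spec\QH(X)$ is reduced. Its idempotent $\varepsilon$ satisfies
\[
E_h\varepsilon=0,\qquad E_y\varepsilon=\eta\varepsilon,\qquad
(\varepsilon,\varepsilon)\neq0,
\]
the last because $K\varepsilon$ is an orthogonal direct summand. Apply
$\partial$ to the second equation and pair with $\varepsilon$. As $E_y$ is
self-adjoint, the terms in $\partial\varepsilon$ cancel, leaving
$((\partial E_y)\varepsilon,\varepsilon)=\partial\eta\cdot(\varepsilon,\varepsilon)$.
By \eqref{eq-div} we have $h\star\varepsilon\equiv t\,(\partial E_y)\varepsilon$,
and $R^\star\star\varepsilon$ equals $R(0,\eta)\varepsilon$ modulo $t$. Therefore
\[
c_X\,qt\,(\varepsilon,\varepsilon)
\equiv((hR)^\star\star\varepsilon,\varepsilon)
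=(h\star\varepsilon,R^\star\star\varepsilon)
\equiv t\,R(0,\eta)\,\partial\eta\cdot(\varepsilon,\varepsilon).
\]
Hence $c_Xq=R(0,\eta)\,\partial\eta\neq0$.
\end{proof}

\begin{remark}
The last formula gives $c_X=1$ for both families. The nonvanishing of $c_Y$ is
what \cite{CMMPS,PS} obtain by evaluating $4$-point invariants. The relation
$\partial h/\partial t=q\,\partial y/\partial q$ between eigenvalues, which
underlies our argument, is the one behind Dubrovin's canonical coordinates
\cite{dubrovin2}.
\end{remark}

\subsection{Regularity}

We conclude as in \cite{MPS,CMMPS}.

\begin{thm}\label{thm-big}
The algebra $\QH(Y)$ is not semisimple. The ring $B=\BQH_y(Y)$ is regular, and
$\BQH(Y)$ is generically semisimple.
\end{thm}

\begin{proof}
By Proposition \ref{prop-small}, $\QH(Y)/(h)=K[y]/(y^m)$. Since $m\geq2$, the
algebra $\QH(Y)$ is not a product of fields. We also see that the origin is the
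only point of $\Spec\QH(Y)$ with $h=0$. By \eqref{eq-R}, near any other point the
equations become
\[
y=\alpha_ih^e,\qquad S(1,\alpha_i)\,h^{c_1(Y)}=q
\]
for some $i$, so that point is reduced.

Let $\gm$ be a maximal ideal of $B$. It contains $t$, because $B$ is finite over
$K[[t]]$. If it defines a reduced point of $\Spec\QH(Y)$, then $t$ generates
$\gm B_\gm$. Otherwise $\gm=(h,y,t)$ and $R^\star,S^\star\in\gm^2$. Proposition
\ref{prop-def} gives $t\in\gm^2$, and then $qh\in S^\star+tB$ gives
$h\in\gm^2$. So $y$ generates $\gm B_\gm$ by Nakayama's lemma.

In both cases the maximal ideal of the Noetherian local ring $B_\gm$ is
principal and contains the non-zero-divisor $t$. Hence $B_\gm$ is a discrete
valuation ring. Thus $B$ is regular, in particular reduced, and $\BQH(Y)$ is
generically semisimple by Section \ref{sec-bqh}.
\end{proof}

\end{document}
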